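\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\triv{{\mathbf 1}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fl{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{On zeros of twisted $L$-functions and Schur indices}
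\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisatt and Dokchitser deduced from the Birch--Swinnerton-Dyer conjecture that the Schur index of an Artin representation $\tau$ divides the order of vanishing of $L(E,\tau,s)$ at $s=1$. They had no example in which this order is non-zero, and asked for an explanation that avoids the conjecture. We show that for every elliptic curve $E/\Q$ and every $m$, infinitely many irreducible Artin representations of $\Q$ of Schur index $m$ occur in $E(\overline\Q)$, and that if $E$ has complex multiplication then their $L$-functions vanish at $s=1$. For CM curves and the groups $C_q\rtimes C_{p^n}$ we also prove the predicted divisibility for the $q$-adic $L$-function, under explicit conditions on ramification and on a class number. No conjectures are assumed. The divisibility for the complex $L$-function remains open.
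\end{abstract}

\maketitle

\section{Zeros of twists with large Schur index}

A Mordell--Weil group is a rational representation of the Galois group, so an irreducible Artin representation $\tau$ occurs in it a multiple of $m_\Q(\tau)$ times, where $m_\Q(\tau)$ is the Schur index. Bisatt and Dokchitser \cite{BD} observed that the order of the zero of $L(E,\tau,s)$ at $s=1$ should therefore be a multiple of $m_\Q(\tau)$ as well. They left two problems. One is to find a case where there is a zero at all: when $m_\Q(\tau)>2$ the representation is not self-dual, and root numbers are of no use \cite[Remarks 1.7, 2.7]{BD}. The other is to account for the divisibility unconditionally. For curves with complex multiplication, we find zeros for every Schur index, and prove the divisibility for a $q$-adic $L$-function.

We write $\langle\,,\,\rangle$ for the inner product of characters, and $X_\ell(E/F)$ for the dual $\ell^\infty$-Selmer group tensored with $\Q_\ell$. The cyclotomic $\ell$-adic $L$-function $L_\ell(E,\tau,s)$ is recalled in \S3. The zero function has order $\infty$, which counts as a multiple of every integer.

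\begin{theorem}\label{zeros}
Let $E/\Q$ be an elliptic curve and $m\ge1$. There are infinitely many irreducible Artin representations $\tau$ of $\Q$ with $m_\Q(\tau)=m$ and the following properties.\\
(i) The multiplicity of $\tau$ in $E(\overline\Q)\otimes\C$ is a positive multiple of $m$.\\
(ii) If $E$ has complex multiplication, then $L(E,\tau,s)$ is entire, its Galois representation is irreducible, and
$$
  L(E,\tau,1)=0 .
$$
In that case, moreover, $\ord_{s=1}L_\ell(E,\tau,s)\ge m$ for a positive density of primes $\ell$.
\end{theorem}

The second result concerns the representations studied in \cite{BD}. Let $p$ and $q$ be odd primes, and let $F/\Q$ be a Galois extension with non-abelian group $C_q\rtimes C_{p^n}$, where $p^n\nmid q-1$. Let $K$ be the fixed field of the centraliser of $C_q$; it is cyclic over $\Q$.

\begin{theorem}\label{divisibility}
Let $E/\Q$ have complex multiplication by the imaginary quadratic field $M$, and good ordinary reduction at $q$. Suppose that $q$ is unramified in $F$ and does not divide the relative class number of $KM$, and that no prime whose ramification index in $F$ is a multiple of $q$ splits in $M$. Let $\tau$ be a faithful irreducible representation of $\Gal(F/\Q)$.\\
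(i) The order of $L_q(E,\tau,s)$ at $s=1$ is a multiple of $m_\Q(\tau)$. In particular,
$$
  \ord_{s=1}L_q(E,\tau,s)\equiv 0 \mod p .
$$
(ii) We have $L(E,\tau,1)=0$ if and only if $\tau$ occurs in $X_q(E/F)$, and then
$$
  \ord_{s=1}L_q(E,\tau,s)\ \ge\ \langle X_q(E/F),\tau\rangle\ \ge\ p .
$$
\end{theorem}

\noindent Both results are deduced at the end of \S3, from Theorems \ref{points} and \ref{general}. The hypotheses of Theorem \ref{divisibility} persist up the $p$-cyclotomic tower. For $p=3$ the field $KM$ can be $\Q(\zeta_9)$, which has class number one, and we obtain an unconditional counterpart of \cite[Corollary 1.2]{BD}.

\begin{corollary}\label{tower}
Let $F_3/\Q$ be a Galois extension with non-abelian group $C_q\rtimes C_3$ and cubic subfield $K=\Q(\zeta_9)^+$, such that $F_3/K$ is unramified above the primes that are $1\bmod 3$. Let $\tau$ be a faithful irreducible representation of $\Gal(F_3/\Q)$, and let $E$ be the curve $y^2=x^3+D$ for an integer $D$ prime to $q$. Then
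$$
  \ord_{s=1}L_q(E,\tau\otimes\chi,s)\equiv0 \mod 3
$$
for every finite order character $\chi$ of the $3$-cyclotomic tower with $\chi^{q-1}\ne\triv$.
\end{corollary}

\begin{example}
There are infinitely many such fields $F_3$ for each prime $q\equiv1\bmod3$. The field $K(\zeta_q,(\cO_K^\times)^{1/q})$ does not contain $\sqrt{-3}$, so infinitely many primes $r\equiv2\bmod3$ split completely in it. For such an $r$, the ray class group of $K$ of modulus $r$, taken modulo $q$-th powers, is the regular representation $\F_q[C_3]$. Each of its two non-trivial one-dimensional quotients cuts out a field $F_3$.
\end{example}

\begin{remark}
These theorems fall short of the full prediction. We do not prove the divisibility for the complex $L$-function, or for $X_\ell$ with $\ell\ne q$. The Galois groups in Theorem \ref{zeros} are much larger than $C_q\rtimes C_{p^n}$, and we know no instance of Theorem \ref{divisibility} with $L(E,\tau,1)=0$. Nor do we show that $L_q(E,\tau,s)$ is never identically zero; see, however, Remark \ref{otherlines}.
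\end{remark}

\begin{remark}
Irreducibility over $\Q$ is the essential requirement in Theorem \ref{zeros}. Given a $G$-extension $F/\Q$, adjoin the square roots of the conjugates of a general $d\in F$. The result is a $G$-extension of a larger field $k$, and $L(E/k,\tau,s)$ has the $(\dim\tau)$-th power of the $L$-function of the quadratic twist $E^d/F$ among its factors. Zeros that arise in this way are really zeros of self-dual $L$-functions.
\end{remark}

\begin{remark}
The implication from points to zeros goes back to Coates and Wiles \cite{CW}. In the published extensions to Artin twists known to us, such as \cite{Ru,Kato,DR,LZ}, the twist is self-dual or has dimension at most $2$, so its Schur index is at most $2$. We start instead from the opposite divisibility in the main conjecture for CM fields, due to Hsieh \cite{Hs} and completed by Burungale, He, Tian and Ye \cite{BHTY}. As an auxiliary step we upgrade it to an equality in the two cases that we need.

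Several ideas are borrowed. Points are constructed from quotients of $E^n$ by Hilbert irreducibility in \cite{Im,IL}. That characteristic series should be reduced norms is a principle of non-commutative Iwasawa theory \cite{CFKSV,FK}. Combining Hsieh's theorem with Rubin's is already done in \cite{Hs}. Lemma \ref{kida} is a form of Kida's formula (compare \cite{HM,Si}), and the auxiliary primes in \S4 are chosen as in the work of Mazur--Rubin \cite{MR} and Kurihara \cite{Ku}.
\end{remark}

\begin{question}
Is $L'(E,\tau,1)=0$ for the twists in Theorem \ref{zeros}(ii) with $m>2$?
\end{question}

\section{Mordell--Weil groups and the Schur index}

We first show that every division algebra that arises from a finite group also arises from the points of any given elliptic curve. The hypothesis on $z$ below is harmless, as one may replace $H$ by $H\times\{\pm1\}$.

\begin{theorem}\label{points}
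Let $E/\Q$ be an elliptic curve. Let $\sigma$ be an irreducible complex representation of a finite group $H$, and suppose that $\sigma(z)=-1$ for a central involution $z\in H$. Then there is a Galois extension of totally real fields $F/k$ with group $H$ such that\\
(i) $\sigma$ occurs in $E(F)\otimes\C$;\\
(ii) $\tau=\Ind_{k/\Q}\sigma$ is irreducible, and has the same Schur indices as $\sigma$ over $\Q$ and over every $\Q_\ell$.\\
Infinitely many representations $\tau$ arise in this way.
\end{theorem}

\begin{proof}
Let $V$ be the irreducible $\Q[H]$-module that contains $\sigma$, let $L\subset V$ be a stable lattice, and put $B=E\otimes_\Z L$. View the regular representation of $H$ as an affine space, and let $\A^\circ$ be the open set where the coordinates are pairwise distinct. Then $H$ acts freely on $B\times\A^\circ$, with smooth quotient $Z$.

Choose $u_0\in\A^\circ(\Q)$, and let $u_1\in\A^\circ(\Q(\sqrt2))$ have coordinates $j\pm\sqrt2$ on the $j$-th coset of $\langle z\rangle$. The conjugate of $u_1$ is $zu_1$, so the images $x_0$ and $x_1$ of $(0,u_0)$ and $(0,u_1)$ both lie in $Z(\Q)$. Cut $Z$ by general hypersurfaces of large degree through $x_0$ and $x_1$. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jo}, this gives a smooth curve $X\subset Z$ over $\Q$ through both points whose preimage $Y\subset B\times\A^\circ$ is geometrically irreducible. The map $Y\to B$ is non-constant, as the tangent direction at $x_0$ is general.

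For $v\in\{3,\infty\}$, the isomorphism class of the fibre of the $H$-torsor $Y\to X$ is locally constant on $X(\Q_v)$. Let $\Omega_v$ be the open set on which it is trivial; it contains $x_0$. We have $x_1\in\Omega_\infty$, while over $\Q_3$ the fibre at $x_1$ is unramified with Frobenius element $z$.

By Moret-Bailly's theorem \cite{MB}, $X$ has infinitely many closed points whose residue field is totally split at $3$ and $\infty$, and whose conjugates all lie in $\Omega_3$, respectively $\Omega_\infty$. Let $D$ be the sum of $x_1$ and many distinct such points. Once its degree is large, $D$ is the divisor of zeros of a function $t$ on the smooth completion of $X$. By Hilbert irreducibility with weak approximation \cite{Ek}, there are infinitely many $t_0\in\Q$, as close as we like to $0$ at $3$ and at $\infty$, for which the fibre of $Y$ over $t_0$ is the spectrum of a field $F$. Then $F$ is Galois over $k=F^H$ with group $H$.

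As $D$ is reduced and split over $\Q_v$, so is the fibre of $X$ over $t_0$, and its points are close to those of $D$. Hence $F$ is totally real and $3$ splits completely in $k$. One prime of $k$ above $3$ is unramified in $F$ with Frobenius element $z$, and the others split completely in $F$.

(i) The fibre gives a point $P\in B(F)=E(F)\otimes L$ that is invariant under the diagonal action of $H$. There are only finitely many torsion points of bounded degree on $B$, and $Y\to B$ has finite fibres. So $P$ has infinite order for all but finitely many $t_0$, and then $V\cong V^*$ occurs in $E(F)\otimes\Q$.

(ii) The space $\Ind_{k/\Q}V$ is the direct sum of $[k:\Q]$ translates of $V$. A suitable Frobenius element at $3$ acts as $-1$ on $V$ and as $+1$ on the other translates. Every endomorphism of $\Ind_{k/\Q}V$ therefore preserves $V$, and so
$$
  \End(\Ind_{k/\Q}V)=\End_H(V).
$$
On tensoring with $\C$, we see that the distinct irreducible constituents of $V\otimes\C$ induce to distinct irreducible representations. The Schur indices of both $\sigma$ and $\tau$ are the global and local indices of this division algebra.

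Finally, as $Y$ is geometrically irreducible, Hilbert's theorem lets us take $F$ linearly disjoint from any given number field. The field cut out by $\tau$ contains $k\ne\Q$, so we obtain infinitely many $\tau$.
\end{proof}

\begin{example}\label{group}
Given $m$, take a prime $q\equiv1\bmod 4m$ and an integer $j$ of order $m$ modulo $q$, and set
$$
  H=\langle a,b\mid a^q=b^{m(q-1)}=1,\ bab^{-1}=a^j\rangle .
$$
The subgroup $C=\langle a,b^m\rangle$ is cyclic of order $q(q-1)$. Let $\psi$ be a faithful character of $C$. Then $\sigma=\Ind_C^H\psi$ is irreducible of dimension $m$, and the central involution $b^{m(q-1)/2}$ acts as $-1$.

The image of $\Q[H]$ under $\sigma$ is the cyclic algebra attached to $\Q(\psi)/\Q(\sigma)$ and to the primitive $(q-1)$-th root of unity $\psi(b^m)$. Above $q$ this extension is totally and tamely ramified of degree $m$, with residue field $\F_q$. A unit is thus a local norm if and only if it reduces to an $m$-th power, and $\psi(b^m)$ has order $m$ modulo norms. Hence $m_\Q(\sigma)=m_{\Q_q}(\sigma)=m$. (Compare \cite[Theorem 3.2]{BD}.)
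\end{example}

\section{$\ell$-adic $L$-functions and the Schur index}

From now on $E/\Q$ has complex multiplication by $M$; after an isogeny, its endomorphism ring is $\cO_M$. Let $\varphi$ be its Hecke character, and $\ell\ge5$ a prime of good ordinary reduction. Fix embeddings of $\overline\Q$ in $\C$ and $\overline\Q_\ell$, and write $\ell=\fl\bar\fl$ in $M$, with $\fl$ the prime given by the second embedding. Let $\kappa\colon G_M\to\Z_\ell^\times$ be the character of the $\fl$-adic Tate module, so that $\kappa(\Fr_w)=\varphi(w)$. It is unramified at $\bar\fl$, and agrees with the cyclotomic character on inertia at $\fl$. We write $\omega$ for the cyclotomic character modulo $\ell$, and $\doteq$ for equality up to a unit.

The letter $K$ denotes a totally real field unramified at $\ell$. We put $d=[K:\Q]$ and $\cK=KM$, and write $h^-_\cK$ for the relative class number. Characters of $G_K$ have finite order and are unramified above $\ell$. For such a $\psi$, let $S_\psi$ be the set of primes $w\nmid\ell$ of $\cK$ at which $\kappa\psi$ ramifies. The letter $S$ denotes a finite set of primes not dividing $\ell$.

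Let $\Gamma_K\cong\Z_\ell^{d+1}$ be the Galois group of the compositum of the cyclotomic $\Z_\ell$-extension and the anticyclotomic $\Z_\ell^d$-extension of $\cK$. Put $W=W(\overline\F_\ell)$ and $\Lambda_K=W[[\Gamma_K]]$. An inclusion $K\subset K'$ gives a local homomorphism $\Lambda_{K'}\to\Lambda_K$. Call an extension of $K$ \emph{non-split} if none of its ramified primes splits in $\cK/K$; it is then unramified above $\ell$.

\begin{theorem}[Katz \cite{Katz}, Hida--Tilouine {\cite[Theorem II]{HT}}]\label{katz}
There are periods $\Omega_\infty\in\C^\times$ and $\Omega_\ell\in W^\times$, depending only on $E$ and $\fl$, with the following properties.\\
(i) For a character $\psi$ of $G_K$ and $S\supseteq S_\psi$, there is $\cL_S(\psi)\in\Lambda_K[\psi]$ such that
$$
  x(\cL_S(\psi))=\Omega_\ell^{d}\cdot\prod_{w\mid\fl}\gamma(\lambda_w^{-1},0)^{-1}\cdot
  \frac{L_{S,\ell}(\lambda^{-1},0)}{\Omega_\infty^{d}},
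  \qquad \lambda=(\varphi\circ N_{\cK/M})\psi x,
$$
for every finite order character $x$ of $\Gamma_K$. Here $L_{S,\ell}$ omits the Euler factors in $S$ and above $\ell$, and $\gamma$ is Tate's local factor for the standard additive character.\\
(ii) Let $\chi$ have order prime to $\ell$, and let $\Delta$ be the Galois group of a finite non-split abelian $\ell$-extension of $K$. Let $S$ consist of $S_\chi$ and the primes ramified in this extension. Then there is $\theta\in\Lambda_K[\Delta]$ with $\xi(\theta)=\cL_S(\chi\xi)$ for all characters $\xi$ of $\Delta$.
\end{theorem}

\noindent This is the case of the CM type lifted from $M$, with the periods computed on $E\otimes\cO_K$. As $\ell$ is unramified in $\cK$, the other factors in the usual formula are $\ell$-adic units or values of $\psi x$ at a fixed group element, and we have divided them out. In (ii), all the interpolated characters are ramified at the split primes of $S$.

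For $\tau=\Ind_{K/\Q}\psi$, define $L_\ell(E,\tau,s)$ to be the value of $\cL_S(\psi^{-1})$ at $\langle\chi_{\rm cyc}\rangle^{s-1}$, with $S$ minimal. It interpolates the values $L(E,\tau\otimes\nu,1)$ for the characters $\nu$ of the $\ell$-cyclotomic tower. Since $|\varphi(w)|=\sqrt{Nw}$, the local factors in (i) are finite and non-zero. So the order at $s=1$ does not change if $S$ is enlarged, and
\begin{equation}\label{centre}
  L_\ell(E,\tau,1)=0\quad\Longleftrightarrow\quad L(E,\tau,1)=0 .
\end{equation}

We turn to the algebraic side. For an $\ell$-adic $G_\cK$-module $T$ unramified outside $S$ and $\ell$, put
$$
  D_S(\cK,T)=\Cone\Big(R\Gamma(G_{\cK,S\ell},T)\longrightarrow
  \bigoplus_{w\in S\text{ or }w\mid\bar\fl}R\Gamma(\cK_w,T)\Big)[-1].
$$
If $T$ is free of finite rank over a complete noetherian local ring $R$ with finite residue field $\F$, this complex is perfect and commutes with change of $R$ (see \cite[\S1.6]{FK}, \cite{Ne}).

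Suppose that $T$ is given by a character $\rho\colon G_\cK\to R^\times$ whose reduction $\bar\rho$ is that of some $\kappa\psi$. Then $\bar\rho$ is ramified above $\fl$ and not above $\bar\fl$, so it is neither $\triv$ nor $\omega$. By Poitou--Tate duality, $D_S\otimes^{\mathbf L}\F$ has cohomology only in degrees $1$ and $2$. Its Euler characteristic is $0$, because the global and local terms both have Euler characteristic $-d$. Hence $D_S(\cK,\rho)$ is represented by a square matrix
$$
  \Phi\colon R^a\longrightarrow R^a
$$
placed in degrees $1$ and $2$, and $\det\Phi$ is well defined up to a unit. Let $f_S(\psi)\in\Lambda_K[\psi]$ be this determinant when $\rho$ is $\kappa\psi$ times the tautological character of $\Gamma_K$.

\begin{lemma}\label{formal}
Let $g$ stand for either $\cL$ or $f$.\\
(i) Adding a prime $w$ to $S$ multiplies $g_S(\psi)$ by a unit times $1-\kappa\psi(\Fr_w)[\Fr_w]$. This factor is non-zero in $\overline\F_\ell[[\Gamma_K]]$.\\
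(ii) If $K'/K$ is abelian, totally real and unramified outside $S$, then the image of $g_S(\psi|_{K'})$ in $\Lambda_K[\psi]$ is a unit times $\prod_\xi g_S(\psi\xi)$, where $\xi$ runs over the characters of $\Gal(K'/K)$.\\
(iii) In the setting of Theorem \ref{katz}(ii), the $g_S(\chi\xi)$ are, up to units, the values of a single element of $\Lambda_K[\Delta]$.
\end{lemma}

\begin{proof}
For $\cL$, use Theorem \ref{katz}. An element of $\Lambda_K[\psi]$ is determined by its values at finite order characters, $L$-functions are inductive, and so are the $\gamma$-factors in unramified extensions.

For $f$, the cone of $D_{S\cup\{w\}}\to D_S$ is the unramified cohomology at $w$, which gives (i). Part (iii) follows by taking group ring coefficients, and (ii) from the same device and Shapiro's lemma. The last claim in (i) holds because $\Fr_w$ is non-trivial in the cyclotomic quotient of $\Gamma_K$.
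\end{proof}

Suppose that $\chi$ has order prime to $\ell$ and that $S=S_\chi$. Let $\cK_\infty$ be the compositum of the $\Gamma_K$-extension with $\cK(\zeta_\ell)$ and the field cut out by $\bar\rho$. Let $\mathfrak X$ be the $\bar\rho$-part of the Galois group of the maximal abelian pro-$\ell$ extension of $\cK_\infty$ unramified outside $\fl$. This is the torsion module in the main conjecture for $\cK$, and $f_S(\chi)$ is its characteristic series, twisted by the pro-$\ell$ part of $\kappa$.

Indeed, the cokernel of the transpose of $\Phi$ is dual to $H^1$ of $D_S$ with discrete coefficients. The local terms at $S_\chi$ vanish, as $\bar\rho$ is ramified there. Above $\bar\fl$, the tower contains the unramified $\Z_\ell$-extension, so unramified classes are locally trivial. The decomposition groups there have rank at least $2$, so the local $H^0$ terms have pseudo-null duals. The cokernel thus agrees with $\mathfrak X$ up to a pseudo-null module. We can therefore quote the following results in our notation.

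\begin{theorem}\label{quoted}
Let $\chi$ be a character of $G_K$ of order prime to $\ell$, and $S\supseteq S_\chi$.\\
(i) \textup{(Burungale--Hsieh \cite{BH})} $\cL_S(\chi)$ is not divisible by $\ell$.\\
(ii) \textup{(Hsieh \cite{Hs}, Burungale--He--Tian--Ye \cite[Theorem 1.6]{BHTY})} If $\ell\nmid h_\cK^-$, then
$$
  f_S(\chi)=U(K,\chi)\,\cL_S(\chi)\qquad\text{for some non-zero }U(K,\chi)\in\Lambda_K .
$$
(iii) \textup{(Rubin \cite[Theorem 4.1]{Ru}, with \cite[Chapter III]{dS})} $U(\Q,\chi)$ is a unit.
\end{theorem}

\noindent The sources treat $S=S_\chi$, and Lemma \ref{formal}(i) gives the general case, with $U$ independent of $S$ up to a unit. The remaining hypothesis of \cite{BHTY} is that $\bar\rho$ be unramified above $\bar\fl$, and $\bar\rho\omega^{-a}$ unramified above $\fl$ for some $a\not\equiv2\bmod{\ell-1}$. It holds with $a=1$.

\begin{definition}\label{adm}
A character $\psi$ of $G_K$ is \emph{$\ell$-admissible} if $\ell\nmid h_\cK^-$ and $\psi=\chi\xi$, with $\chi$ and $\xi$ as follows. The character $\xi$ is trivial or cuts out a non-split extension of degree $\ell$. The character $\chi$ has order prime to $\ell$ and cuts out a totally real field $K_\chi$, and either\\
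(a) $K_\chi/\Q$ is abelian of degree prime to $\ell$; or\\
(b) $4$ divides the order of $\chi$, the prime $\ell$ splits completely in $K_\chi$, and $a_\ell(E)\not\equiv1\bmod\ell$.
\end{definition}

\begin{theorem}\label{general}
Let $\psi$ be $\ell$-admissible. Suppose that $\tau=\Ind_{K/\Q}\psi$ is irreducible, and let $F$ be the field it cuts out. Then:\\
(i) $\ord_{s=1}L_\ell(E,\tau,s)$ is a multiple of $m_{\Q_\ell}(\tau)$;\\
(ii) $\ord_{s=1}L_\ell(E,\tau,s)\ge\langle X_\ell(E/F),\tau\rangle$;\\
(iii) $L(E,\tau,1)=0$ if and only if $\langle X_\ell(E/F),\tau\rangle>0$.
\end{theorem}

\begin{proof}
Admissibility and the Schur index are unchanged on passing to duals, and $X_\ell(E/F)$ is self-dual \cite{DD}. We may therefore work with $\cL_S(\psi)$ in place of $\cL_S(\psi^{-1})$. Let $S$ consist of all primes above those at which $F$ ramifies or $E$ has bad reduction. Specialise to the cyclotomic Iwasawa algebra $\Z_\ell[[t]]$, with $t=0$ corresponding to $s=1$. By Proposition \ref{equal} below, the order to be computed is $\ord_{t=0}\det\Phi(t)$.

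(i) We may assume that $\det\Phi(t)\ne0$. As $F$ is totally real, $G=\Gal(F/\Q)$ is also $\Gal(FM/M)$. Let $\mathbb T$ be $\Z_\ell[[t]]$, with $G_M$ acting by $\kappa$ times the tautological character. Consider
$$
  N=H^2\big(D_S(M,\mathbb T\otimes\Z_\ell[G])\big)\otimes\Q_\ell ,
$$
on which $G$ acts through right multiplication. Its $t$-power torsion $N_0$ is a finite-dimensional representation of $G$ over $\Q_\ell$. Extend scalars to a splitting field for $G$. The functor $-\otimes_G\tau$ is exact, so Shapiro's lemma identifies $N\otimes_G\tau$ with the cokernel of $\Phi(t)$. It follows that
$$
  \ord_{t=0}\det\Phi(t)=\dim\,(N_0\otimes_G\tau).
$$
This is the multiplicity of $\tau$ in the dual of $N_0$, and so is a multiple of $m_{\Q_\ell}(\tau)$.

(ii), (iii) Invert $\ell$. By weights, the local groups $H^0(\cK_w,\kappa\psi)$ and $H^2(\cK_w,\kappa\psi)$ vanish at all finite primes. The Bloch--Kato subgroup of $H^1(\cK_w,\kappa\psi)$ is the whole group for $w\mid\fl$, and is zero otherwise. Since $V_\ell(E)=\Ind_{M/\Q}\kappa$,
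$$
  \ker\Phi(0)=H^1_f(\cK,\kappa\psi)=H^1_f(\Q,V_\ell(E)\otimes\tau),
$$
which has dimension $\langle X_\ell(E/F),\tau\rangle$. The order of $\det\Phi(t)$ is at least $\dim\ker\Phi(0)$, and is zero exactly when this kernel is zero. Now use \eqref{centre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Apply Theorem \ref{points} to the representation $\sigma$ of Example \ref{group}. This gives infinitely many irreducible $\tau$ of Schur index $m$, and (i) follows by Frobenius reciprocity.

For (ii), we have $\tau=\Ind_{K/\Q}\psi$ with $K=F^C$. So $L(E,\tau,s)$ is the $L$-function of a Hecke character of $\cK$ that is not a power of the norm, and is entire. As $\tau$ factors through a totally real field, it stays irreducible over $M$. The ratio of $\kappa$ to its conjugate has infinite order, so $V_\ell(E)\otimes\tau=\Ind_{M/\Q}(\kappa\otimes\tau)$ is irreducible by Mackey's criterion.

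The order of $\psi$ is $q(q-1)$, a multiple of $4$. Let $\ell$ be any sufficiently large prime that splits completely in $FM(E[2])$. Then $a_\ell(E)$ is even, so $a_\ell(E)\not\equiv1\bmod\ell$ by Hasse's bound. Hence $\psi$ is $\ell$-admissible, of type (b) with $\xi=\triv$. By (i), $\tau$ occurs at least $m$ times in the dual $\ell^\infty$-Selmer group. Theorem \ref{general}(ii) and (iii) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisibility}]
By \cite[Proposition 3.1]{BD}, $\tau=\Ind_{K/\Q}(\chi\xi)$ with $\chi$ of $p$-power order and $\xi$ of order $q$. The field $K_\chi$ is the cyclic subfield of $F$ of degree $p^n$, and $F$ is totally real because it is Galois of odd degree. Since $K/\Q$ is Galois of odd degree, the primes above a prime that does not split in $M$ do not split in $\cK/K$. So $\chi\xi$ is $q$-admissible of type (a). By \cite[Theorem 3.2]{BD}, $m_{\Q_q}(\tau)=m_\Q(\tau)$ is a multiple of $p$. It divides $\langle X_q(E/F),\tau\rangle$, as $X_q(E/F)$ is defined over $\Q_q$. Now apply Theorem \ref{general}.
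\end{proof}

\begin{remark}\label{otherlines}
The same proof gives Theorem \ref{divisibility}(i) along any $\Z_q$-extension of $M$. Along all but finitely many of them the order is finite, since the image of $\cL_S(\chi\xi)$ in $\Lambda_\Q[\xi]$ is non-zero by Lemma \ref{formal} and Theorem \ref{quoted}(i).
\end{remark}

\section{Comparing the two orders of vanishing}

It remains to prove the following statement.

\begin{proposition}\label{equal}
If $\psi$ is $\ell$-admissible, then the cyclotomic specialisations of $\cL_S(\psi)$ and $f_S(\psi)$ vanish to the same order at the trivial character.
\end{proposition}

Throughout this section $\ell\nmid h_\cK^-$, the character $\chi$ has order prime to $\ell$, and $U=U(K,\chi)$. Put $\pi=\zeta_\ell-1$. It is a prime element of $\Lambda_K[\zeta_\ell]$, with quotient $\overline\F_\ell[[\Gamma_K]]$.

\begin{lemma}\label{kida}
Let $K'/K$ be a non-split cyclic extension of degree $\ell$, with group $\Delta$, and let $S$ consist of $S_\chi$ and its ramified primes. Then $\ell\nmid h^-_{\cK'}$, and the image $U'\in\Lambda_K$ of $U(K',\chi)$ satisfies
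\begin{equation}\label{product}
  U'\prod_{\xi\ne\triv}\cL_S(\chi\xi)\ \doteq\ U\prod_{\xi\ne\triv}f_S(\chi\xi),
\end{equation}
where $\xi$ runs over characters of $\Delta$. Moreover, $U'\doteq U^\ell$ in $\overline\F_\ell[[\Gamma_K]]$.
\end{lemma}

\begin{proof}
Suppose that the minus part of the $\ell$-class group of $\cK'$ is non-zero. Then so are its $\Delta$-coinvariants. They cut out an unramified extension $\mathcal H/\cK'$, which is abelian over $\cK$ because $\Delta$ is cyclic. Each non-trivial inertia group in $\Gal(\mathcal H/\cK)$ is stable under complex conjugation, as $K'/K$ is non-split. It also injects into $\Delta$, on which conjugation acts trivially. The minus quotient of $\Gal(\mathcal H/\cK)$ is therefore non-zero and unramified, contrary to $\ell\nmid h_\cK^-$.

So Theorem \ref{quoted}(ii) applies over $K'$, and Lemma \ref{formal}(ii) gives
$$
  U'\prod_\xi\cL_S(\chi\xi)\doteq\prod_\xi f_S(\chi\xi).
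$$
Cancelling $\cL_S(\chi)$ yields \eqref{product}. Modulo $\pi$, the same identity reads $U'\cL_S(\chi)^\ell\doteq U^\ell\cL_S(\chi)^\ell$, by Lemma \ref{formal}(iii). We may cancel again, by Theorem \ref{quoted}(i).
\end{proof}

In case (b) of Definition \ref{adm} we will choose $K'$ so that the factors $f_S(\chi\xi)$ in \eqref{product} are as close to units as possible. This calls for auxiliary primes that are inert in $\cK$, and the condition on the order of $\chi$ is what provides them. Write $\bar\rho$ for the reduction of $\kappa\chi$, with values in a finite field $\F$, and $\bar\rho^*=\omega\bar\rho^{-1}$.

\begin{lemma}\label{primes}
Suppose that $\chi$ is as in Definition \ref{adm}(b). Let $x$ be a finite order character of $\Gamma_K$, and let $c\in H^1(\cK,\bar\rho)$ and $c^*\in H^1(\cK,\bar\rho^*)$ be non-zero. There are infinitely many primes $v$ of $K$, inert in $\cK$, such that with $w=v\cO_\cK$:\\
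(i) $Nv\equiv1\bmod\ell$ and $\kappa\chi x(\Fr_w)=Nv$;\\
(ii) $K$ has a cyclic extension of degree $\ell$ ramified exactly at $v$;\\
(iii) $c$ and $c^*$ are unramified and non-zero at $w$.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset K^\times$ be the group of elements that generate the $\ell$-th power of an ideal; it is finite modulo $\ell$-th powers. The kernel of the map from $(\cO_K/v)^\times\otimes\F_\ell$ to the ray class group of modulus $v$, taken modulo $\ell$-th powers, is the image of $\mathcal V$. So (ii) holds whenever $v$ splits completely in $K(\zeta_\ell,\mathcal V^{1/\ell})$.

Let $\cN_0=K_\chi\cK(E[\ell])$, an abelian extension of $\cK$ of degree prime to $\ell$. Let $\cN$ be its compositum with $K(\zeta_\ell,\mathcal V^{1/\ell})$ and with the Galois closure over $K$ of the field cut out by $x$. Then $\Gal(\cN/\cN_0)$ is an abelian $\ell$-group, whose composition factors as a $G_\cK$-module are $\triv$ and $\omega$. Neither $\bar\rho$ nor $\bar\rho^*$ is one of these. By inflation--restriction, $c$ and $c^*$ restrict to non-zero homomorphisms on $G_\cN$.

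The extensions $K_\chi$, $\cK$ and $K(\zeta_\ell)$ of $K$ are linearly disjoint: the first is totally real, the first two are unramified above $\ell$, and the third is totally ramified there. So there is $\delta\in G_K\setminus G_\cK$ that fixes $\zeta_\ell$ and has $\chi(\delta)^2=-1$. Raising it to a power of $\ell$, we may suppose that its order in $\Gal(\cN/K)$ is prime to $\ell$. Then $\delta$ is trivial on $K(\zeta_\ell,\mathcal V^{1/\ell})$, and $x(\delta^2)=1$.

Let $v$ be a prime of good reduction, unramified in $\cN$, with Frobenius element $\delta$ in $\Gal(\cN/K)$. It is inert in $\cK$, so $\Fr_v$ has trace $0$ and determinant $Nv$ on $V_\ell(E)$. Hence $\kappa(\Fr_w)=-Nv$. Thus (i) and (ii) hold, and $\bar\rho(\delta^2)=\bar\rho^*(\delta^2)=1$.

To obtain (iii) we replace $\delta$ by $h\delta$, with $h\in G_\cN$. We have
$$
  c\big((h\delta)^2\big)=c(h)+c(\delta h\delta^{-1})+c(\delta^2).
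$$
The first two terms are non-zero homomorphisms in $h$, which transform under $G_\cK$ by $\bar\rho$ and by its conjugate. These characters differ, as one is ramified above $\fl$ and the other is not. So the sum of the two terms is a non-zero homomorphism, and $c((h\delta)^2)$ vanishes on at most one coset of a subgroup of $G_\cN$ of index at least $\ell$. The same applies to $c^*$. Two such cosets cannot cover $G_\cN$, so both values are non-zero for some $h$. Now apply Chebotarev's theorem to $h\delta$.
\end{proof}

Let $\val$ be the $\ell$-adic valuation with $\val(\ell)=1$.

\begin{lemma}\label{twist}
Suppose that $\chi$ is as in Definition \ref{adm}(b) and that $U$ is not a unit. For every finite order character $x$ of $\Gamma_K$ there is an extension $K'/K$ as in Lemma \ref{kida} such that, for all $\xi\ne\triv$,
$$
  x(f_S(\chi\xi))\ne0\qquad\text{and}\qquad \val x(f_S(\chi\xi))\le\val x(\cL_S(\chi\xi)).
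$$
\end{lemma}

\begin{proof}
Let $\cO=\Z_\ell[\chi,x,\zeta_\ell]$, with residue field $\F$. Let $\mathcal S\subset H^1(\cK,\bar\rho)$ consist of the classes that are unramified outside $\ell$ and trivial above $\bar\fl$. Define $\mathcal S^*\subset H^1(\cK,\bar\rho^*)$ in the same way, with $\fl$ in place of $\bar\fl$. These are dual Selmer groups.

At a prime above $\ell$, each of $\bar\rho$ and $\bar\rho^*$ is either ramified, or unramified with Frobenius acting by $a_\ell(E)\ne1$. So neither has local invariants there. In the Greenberg--Wiles formula the primes above $\fl$ contribute $d$ and the infinite places $-d$, so $\mathcal S$ and $\mathcal S^*$ have the same dimension $e$. Also $\mathcal S=H^1(D_{S_\chi}(\cK,\bar\rho))$. As $f_{S_\chi}(\chi)$ is not a unit, $e>0$.

Applying Lemma \ref{primes} $e$ times, we find primes $w_1,\dots,w_e\notin S_\chi$ such that localisation maps both $\mathcal S$ and $\mathcal S^*$ isomorphically onto $\bigoplus_iH^1_{\rm ur}(\cK_{w_i},\F)\cong\F^e$. Let $K_i/K$ be the extensions in Lemma \ref{primes}(ii), with groups $\Delta_i$. Their compositum has group $\prod_i\Delta_i$. Take $K'$ to be a subextension of degree $\ell$ that is ramified at all $e$ primes. Fix $\xi\ne\triv$. We claim that $x(f_S(\chi\xi))\doteq\pi^e$, and that $\pi^e$ divides $x(\cL_S(\chi\xi))$.

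For the first claim, put $\rho=\kappa\chi x\xi$. On the decomposition group at $w_i$ we have $\rho\equiv1\bmod\pi$, so $c_i=(\rho-1)/\pi$ is a local cocycle with values in $\cO(\rho)$. Its reduction $\bar c_i$ is a ramified homomorphism to $\F$. The cochains $1$ and $c_i$ span a subcomplex
$$
  C_i=[\,\cO\xrightarrow{\ \pi\ }\cO\,]
$$
of the local cochain complex, in degrees $0$ and $1$. Using $C_i$ in place of $0$ as the local condition at $w_i$ gives a complex $D'$ and an exact triangle
$$
  D_S(\cK,\rho)\longrightarrow D'\longrightarrow\bigoplus_iC_i .
$$
The complex $D'\otimes^{\mathbf L}\F$ has Euler characteristic $0$, and cohomology only in degrees $1$ and $2$. Its $H^1$ consists of the classes $c\in H^1(\cK,\bar\rho)$ that satisfy the conditions defining $\mathcal S$ away from the $w_i$, and lie in $\F\bar c_i$ at $w_i$.

For such a $c$, global reciprocity gives $\sum_i\langle c,c^*\rangle_{w_i}=0$ for all $c^*\in\mathcal S^*$. By the choice of the $w_i$, this makes $c$ unramified at each of them. As $\bar c_i$ is ramified, $c$ is an element of $\mathcal S$ that vanishes at every $w_i$, and so $c=0$. Hence $D'$ is acyclic and $D_S(\cK,\rho)\cong\bigoplus_iC_i[-1]$, which has determinant $\pi^e$.

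For the second claim, let $I\subseteq\{1,\dots,e\}$ and put $\Delta_I=\prod_{i\in I}\Delta_i$. Let $\theta_I\in W[x,\zeta_\ell][\Delta_I]$ be the value at $x$ of the element of Theorem \ref{katz}(ii) for $\Delta_I$. View all of these in the group ring of $\prod_i\Delta_i$, and let $J$ be the ideal generated by $\pi$ and the augmentation ideal. We show by induction on $|I|$ that $\theta_I\in J^{|I|}$.

For $I'\subsetneq I$, the interpolation formula shows that the projection of $\theta_I$ to $\Delta_{I'}$ is
$$
  {\rm pr}_{I'}(\theta_I)=\theta_{I'}\prod_{i\in I\setminus I'}
  \big(1-\kappa\chi x(\Fr_{w_i})^{-1}\Fr_{w_i}^{-1}\big).
$$
Each factor in the product lies in $J$, by Lemma \ref{primes}(i). So this projection lies in $J^{|I|}$. On the other hand, the operator $\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}{\rm pr}_{I'}$ sends a group element $\prod_{i\in I}g_i$ to $\prod_{i\in I}(g_i-1)$, so its image lies in $J^{|I|}$. Hence $\theta_I\in J^{|I|}$. Taking $I=\{1,\dots,e\}$ and applying $\xi$, which maps $J$ into $(\pi)$, proves the claim.
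\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
Write $\psi=\chi\xi$ as in Definition \ref{adm}. We first show that $U$ is a unit.

In case (a), Lemma \ref{formal}(ii) shows that the image of $U$ in $\Lambda_\Q$ is a unit times $\prod U(\Q,\tilde\chi)$, where $\tilde\chi$ runs over the extensions of $\chi$ to $\Gal(K_\chi/\Q)$. This is a unit by Theorem \ref{quoted}(iii). As $\Lambda_K$ is local, $U$ is a unit.

In case (b), suppose that $U$ is not a unit, and write $U=\ell^\mu U_0$ with $\ell\nmid U_0$. There is a quotient $\Gamma_K\to\Z_\ell$ under which $U_0$ stays non-zero modulo $\ell$. Indeed, while the rank is at least $2$, the elements $g-1$ with $g$ primitive give infinitely many non-associate primes of $\overline\F_\ell[[\Gamma_K]]$, and we can lower the rank using one that does not divide $U_0$. By Weierstrass preparation, a character $x$ of this quotient of large finite order has $\val x(U_0)<1/\ell$. Choose $K'$ by Lemma \ref{twist}. Evaluating \eqref{product} at $x$ gives
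\begin{equation}\label{bound}
  \val x(U')\ \le\ \val x(U)\ <\ \mu+1/\ell .
\end{equation}

If $\mu=0$, then $0<\val x(U^\ell)<1$. Since $U'\doteq U^\ell$ modulo $\ell$, we get $\val x(U')=\ell\val x(U)>\val x(U)$, which contradicts \eqref{bound}. If $\mu>0$, then $\pi$ divides each of the $\ell-1$ factors $f_S$ in \eqref{product} and none of the factors $\cL_S$, by Lemma \ref{formal}(iii) and Theorem \ref{quoted}(i). So $\ell^{\mu+1}$ divides $U'$, which again contradicts \eqref{bound}. Hence $U$ is a unit.

This settles the case $\xi=\triv$. Otherwise, apply Lemma \ref{kida} to the extension cut out by $\xi$. It shows that $U'$ is a unit, and so
$$
  \prod_{j=1}^{\ell-1}\cL_S(\chi\xi^j)\ \doteq\ \prod_{j=1}^{\ell-1}f_S(\chi\xi^j).
$$
By Lemma \ref{formal}(iii), the factors on each side are conjugate over $W$, up to units. Their cyclotomic specialisations therefore have a common order at the trivial character, and comparing the two sides gives the result. By Lemma \ref{formal}(i) it holds for every choice of $S$.
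\end{proof}

\begin{thebibliography}{CFKSV}

\bibitem[BD]{BD} M. Bisatt and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer conjecture and Schur indices}, Bull. Lond. Math. Soc. 50 (2018); arXiv:1708.01807.

\bibitem[BH]{BH} A. Burungale and M.-L. Hsieh, \emph{The vanishing of $\mu$-invariant of $p$-adic Hecke $L$-functions for CM fields}, Int. Math. Res. Not. (2013), no. 5.

\bibitem[BHTY]{BHTY} A. Burungale, W. He, Y. Tian and X. Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706.

\bibitem[CFKSV]{CFKSV} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005).

\bibitem[CW]{CW} J. Coates and A. Wiles, \emph{On the conjecture of Birch and Swinnerton-Dyer}, Invent. Math. 39 (1977).

\bibitem[DD]{DD} T. Dokchitser and V. Dokchitser, \emph{Self-duality of Selmer groups}, Math. Proc. Cambridge Philos. Soc. 146 (2009).

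\bibitem[DR]{DR} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems II}, J. Amer. Math. Soc. 30 (2017).

\bibitem[dS]{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990.

\bibitem[FK]{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc., 2006.

\bibitem[HM]{HM} Y. Hachimori and K. Matsuno, \emph{An analogue of Kida's formula for the Selmer groups of elliptic curves}, J. Algebraic Geom. 8 (1999).

\bibitem[Hs]{Hs} M.-L. Hsieh, \emph{Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J. Amer. Math. Soc. 27 (2014).

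\bibitem[HT]{HT} H. Hida and J. Tilouine, \emph{Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[IL]{IL} B.-H. Im and M. Larsen, \emph{Realizing rational representations in Mordell--Weil groups}, arXiv:math/0401209.

\bibitem[Im]{Im} B.-H. Im, \emph{Mordell--Weil groups and the rank of elliptic curves over large fields}, arXiv:math/0411533.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[Kato]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Katz]{Katz} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978).

\bibitem[Ku]{Ku} M. Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, Iwasawa Theory 2012, Springer, 2014.

\bibitem[LZ]{LZ} D. Loeffler and S. L. Zerbes, \emph{Iwasawa theory for quadratic Hilbert modular forms}, arXiv:2006.14491.

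\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[Ru]{Ru} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. 103 (1991).

\bibitem[Si]{Si} W. Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. 53 (1984).

\end{thebibliography}

\end{document}
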